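\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\veps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\given}{\,|\,}
\newcommand{\size}{\operatorname{size}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\bet}{\operatorname{Beta}}

\title{Multivariate P\'olya trees and Bayesian forests:\\ the supremum-norm cost of learning the split directions}
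\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the unit interval, tree-based posterior distributions adapt to unknown smoothness at the minimax supremum-norm rate, up to logarithms. This property is shown to fail by a power of $n$ in every dimension $d\ge2$ when the posterior chooses the directions of the splits. For the optional P\'olya tree of Wong and Ma, the best attainable rate over Haar--H\"older balls of regularity $(\al_1,\dots,\al_d)$ is determined up to logarithms. It is $n^{-\be}$ with $\be=\frac12\prod_{i}2\al_i/(2\al_i+1)$, an exponent that decreases geometrically in $d$, whereas the minimax exponent is of order $1/d$. The same lower bound holds for Bayesian CART and for BART with any fixed number of trees. A polynomial loss persists over classical H\"older balls, where the rate is determined exactly for $d=2$. Credible bands from these posteriors cannot combine coverage with minimax width.
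\end{abstract}

\section{Introduction}

Many nonparametric priors are built from recursive partitions. In density estimation, the optional P\'olya tree (OPT) of Wong and Ma \cite{wm} decides at random, for each box, whether to split it and along which coordinate. Its counterparts in regression are Bayesian CART \cite{cgm98} and the sum-of-trees prior BART \cite{cgm10}. One reason for using such priors is that a tree can be refined exactly where the signal requires it. One therefore expects them to be accurate at every point, and not only on average.

In dimension one this expectation is correct. After \cite{c17} for classical P\'olya trees, Castillo and Mismer \cite{cm} proved that spike and slab P\'olya trees adapt at the minimax supremum-norm rate and yield optimal confidence bands. They suggested that random trees in the style of \cite{wm} should be optimal in this norm too. Up to logarithms, this has been confirmed on the unit interval by Castillo and Randrianarisoa \cite{cra}. For Bayesian CART, see Castillo and Ro\v{c}kov\'a \cite{cro}, who also treat multivariate trees that halve all coordinates at once, and Ro\v{c}kov\'a and Rousseau \cite{rr}. Related results for wavelet priors are in \cite{hrs,naulet,yrr}.

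OPTs and BART were designed for several dimensions, where their main feature is that the data select the directions of the splits. The contraction theory for such priors concerns integrated losses. There they are minimax up to logarithms, and they adapt to anisotropy \cite{llw,rvdp,jr}. To our knowledge their supremum-norm rate has remained unknown.

We show that it is not the minimax rate, and for the OPT we find what it is. In the isotropic case, over the multivariate version of the H\"older-type balls used in \cite{cm},
\[
n^{-\frac{\al}{2\al+d}}\qquad\text{has to be replaced by}\qquad n^{-\frac12\left(\frac{2\al}{2\al+1}\right)^d}.
\]
The formula has a simple reading. A faint oscillation along the first axis can make the tree cut slabs holding only $n^{2\al/(2\al+1)}$ observations. Inside a slab, the tree cannot borrow data from the neighbouring slabs. It faces a problem of dimension $d-1$ with this reduced sample size, and the same thing can happen again on the next axis.

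Earlier negative results have other causes. Priors with one global resolution level are suboptimal for local losses because they cannot refine locally \cite{agr,cro}. Greedy CART can be inaccurate pointwise because noise creates very small cells \cite{ckt}. Single trees miss the additive-model rate in $L^2$ \cite{tay}. Here the loss is a bias of the exact posterior, it occurs although the prior contains trees that would be minimax, and no fixed number of trees removes it.

\subsection{Density estimation and regression models}

In the \emph{density model} the data $X=(X_1,\dots,X_n)$ are independent with density $f_0$ on $[0,1)^d$. In the \emph{regression model} the data, again written $X$, are $n$ independent pairs $(X_k,Y_k)$, where $X_k$ is uniform on $[0,1)^d$ and $Y_k$ given $X_k$ is $\mathcal N(f_0(X_k),1)$. In both models a prior $\Pi$ on $f$ gives a posterior $\Pi[\cdot\given X]$, and $E_{f_0}$ is the expectation under the true function.

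\subsection{Function classes and rates}

Fix $0<\rho_0<1<\rho_1$, $R>0$ and $\al=(\al_1,\dots,\al_d)\in(0,1]^d$. All intervals are closed on the left and open on the right. The \emph{Haar--H\"older ball} $\cH(\al,R)$ consists of the densities $f$ with $\rho_0\le f\le\rho_1$ such that
\[
|f(x)-f(x')|\le R\,|I|^{\al_i}
\]
whenever $x,x'$ differ only in coordinate $i$ and $x_i,x_i'$ lie in a common dyadic interval $I$. For $d=1$ this is, up to the value of $R$, the ball defined through Haar coefficients in \cite{cm}. The \emph{classical H\"older ball} $\cC(\al,R)\subset\cH(\al,R)$ is obtained by replacing $|I|$ with $|x_i-x_i'|$.

Put $\si_i=1/(2\al_i)$, $e_1=\sum_i\si_i$ and $e_2=\sum_{i<j}\si_i\si_j$. Three exponents appear below:
\begin{equation}\label{exponents}
\be^*=\frac{1}{2(1+e_1)},\qquad \be'=\frac{1}{2(1+e_1+e_2)},\qquad \be=\frac{1}{2\prod_{i=1}^d(1+\si_i)}.
\end{equation}
The minimax supremum-norm rate over $\cC(\al,R)$ is $(\log n/n)^{\be^*}$, see e.g.\ \cite{lepski}. The rate over $\cH(\al,R)$ is the same, since a regular dyadic histogram attains it. For $d\ge2$ one has $\be\le\be'<\be^*$, with $\be=\be'$ if $d=2$.

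\medskip\noindent\emph{Notation.} Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on the fixed parameters of the class and of the prior. The volume of $A$ is $|A|$. We set $L=\lfloor\log_2n\rfloor$ and always assume that $n$ is large enough.

\medskip\noindent\emph{Outline.} Section \ref{sec-prior} defines the priors. Section \ref{sec-main} states and discusses the results. They are proved in Section \ref{sec-proofs}, with the help of lemmas collected in Section \ref{sec-app}.

\section{Optional P\'olya trees and Bayesian forests}\label{sec-prior}

\subsection{Trees and forests}

A \emph{tree} on a box $A$ is a finite recursive partition of $A$, in which each step cuts a box in two by a hyperplane orthogonal to a coordinate axis. The boxes that arise are the \emph{nodes}, and the uncut ones are the \emph{leaves}. We write $|T|$ for the number of leaves and $T_A$ for the subtree below a node $A$.

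Let $\cD$ be the set of dyadic boxes whose sides all have length at least $2^{-L}$. It has at most $(2n)^d$ elements. A tree is \emph{dyadic} if its nodes belong to $\cD$. Its cuts are then at midpoints and its depth is at most $dL$. A given box carries at most $(4d)^K$ dyadic trees with $K$ leaves.

A \emph{forest of $m$ trees} is a function $f=f_1+\dots+f_m$, where each $f_s$ is constant on the leaves of a tree on $[0,1)^d$. The total number of leaves is $\size(f)$.

\subsection{Optional P\'olya trees}

Let $a>0$, and let $(\pi_l)_{l\ge0}$ be splitting probabilities, which may depend on $n$. Starting from the cube, a node of depth $l$ is halved with probability $\pi_l/d$ along each direction in which its side exceeds $2^{-L}$. With the remaining probability it becomes a leaf. At each cut, an independent $\bet(a,a)$ variable gives the fraction of the mass that goes to the first half. The density $f$ is constant on each leaf. This is the prior of \cite{wm}, stopped at resolution $2^{-L}$.

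\medskip\noindent\emph{The posterior distribution.} Let $N_X(A)$ be the number of observations in $A$. For a dyadic tree $T$ on $A$, let
\begin{equation}\label{weight}
w_A(T)=\Pi[T_A=T\given A\text{ is a node}]\ \prod_{A'}2^{N_X(A')}\,\frac{\mathrm B(a+N_X(A'_0),a+N_X(A'_1))}{\mathrm B(a,a)},
\end{equation}
where $A'$ runs over the internal nodes of $T$, with halves $A_0',A_1'$, and $\mathrm B$ is the Beta function. The likelihood factorises over the cuts. Hence, under the posterior and given that $A$ is a node, $T_A$ has law proportional to $w_A$. Given the whole tree, the fractions are independent with laws $\bet(a+N_X(A'_0),a+N_X(A'_1))$.

\subsection{Bayesian CART and BART}

In the regression model, fix $m\ge1$ and draw $m$ independent trees by the same rule, with one change. The cut point is now uniform among the multiples of $2^{-L}$ interior to the chosen side. The leaves receive independent centred Gaussian values of fixed variance, and $f$ is the resulting forest. We call this prior BART. The case $m=1$ is Bayesian CART.

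For the lower bounds, the splitting probabilities need only satisfy the following condition.

\medskip\noindent\textbf{Condition (P).} There are constants $b\ge1$ and $\bar\pi<1$ such that $\pi_l\le\bar\pi$ for all $l$, and $\pi_l\ge e^{-(\log n)^b}$ for $l\le dL$. For BART, in addition, $\pi_l\le1/3$ for all $l$ beyond a fixed depth.

\medskip For the OPT this allows any constant stopping probability, as in \cite{wm}. For BART it allows the usual choice $\pi_l=0.95(1+l)^{-2}$. Geometrically decreasing probabilities are allowed in both cases.

\section{Supremum-norm rates and credible bands}\label{sec-main}

\subsection{Adaptive convergence rate of optional P\'olya trees}

\begin{thm}\label{thm-up}
Let $d\ge1$, $b>3$ and $\la=(\log n)^b$. In the density model, let $\Pi$ be the OPT prior with $\pi_l=e^{-\la}$ for all $l$. For every $\al\in(0,1]^d$ and $R>0$ there is $M$ such that
\[
\sup_{f_0\in\cH(\al,R)}E_{f_0}\Pi\Big[\|f-f_0\|_\infty>M\sqrt{\log n}\,(\la/n)^{\be}\,\Big|\,X\Big]\to0 .
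\]
\end{thm}

The prior involves none of $\al,R,\rho_0,\rho_1$. The main step of the proof shows that a node $A$ is halved along a side of length $h$ in direction $i$ only if $n|A|h^{2\al_i}\gtrsim\la$. In one dimension this is a thresholding property. In several dimensions, very different trees may fit $f_0$ equally well, and a cut could be profitable merely because noise favours a different tree in each half. A chaining argument along the selected tree excludes this. It is the reason for the condition $b>3$.

\subsection{Lower bounds for trees and forests}

The exponent in Theorem \ref{thm-up} cannot be improved by tuning the prior within Condition (P). The same obstruction applies to forests with free cut points.

\begin{thm}\label{thm-low}
Let $d\ge2$, $\al\in(0,1]^d$ and $R>0$. Let $\Pi$ be an OPT prior in the density model, or a BART prior with a fixed number of trees in the regression model, and assume (P).
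\begin{enumerate}
\item[(a)] There are $c>0$, functions $f_{0,n}\in\cH(\al,R)$ and points $x_n$ such that, for $r_n=n^{-\be}(\log n)^{-c}$,
\begin{gather*}
E_{f_{0,n}}\Pi\big[\|f-f_{0,n}\|_\infty\ge r_n\given X\big]\to1,\\
\liminf_{n\to\infty}\ E_{f_{0,n}}\Pi\big[|f(x_n)-f_{0,n}(x_n)|\ge r_n\given X\big]\ge1/4 .
\end{gather*}
\item[(b)] The same holds with $\cC(\al,R)$ and $\be'$ in place of $\cH(\al,R)$ and $\be$.
\end{enumerate}
\end{thm}

Thus the best exponent of an OPT satisfying (P) is exactly $\be$ over $\cH(\al,R)$, in every dimension. For $d=2$ this is also true over $\cC(\al,R)$. In the isotropic case $\be'=\al/(2\al+d')$ with $d'=d+d(d-1)/(4\al)$. So even for classical H\"older functions, the effective dimension is at least quadratic in $d$. When all $\al_i$ equal $1$, the exponents are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
$d$ & 1 & 2 & 3 & 5 & 10\\ \hline
$\be^*$ (minimax) & 0.333 & 0.250 & 0.200 & 0.143 & 0.083\\
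$\be'$ & 0.333 & 0.222 & 0.154 & 0.083 & 0.029\\
$\be$ & 0.333 & 0.222 & 0.148 & 0.066 & 0.009
\end{tabular}
\end{center}

\begin{cor}\label{cor-band}
In either case of Theorem \ref{thm-low}, let $\gamma\in(0,1)$ and let $C_n$ be any data-dependent set with $\Pi[C_n\given X]\ge1-\gamma$. Under $f_{0,n}$, the probability that $C_n$ contains $f_{0,n}$ and has supremum-norm diameter less than $r_n$ tends to zero.
\end{cor}

Indeed, on that event $\Pi[\|f-f_{0,n}\|_\infty<r_n\given X]\ge1-\gamma$. The set $C_n$ may be recentred, inflated, or built using $\al$ and $R$. The corollary is therefore unrelated to the known limits on adaptive confidence bands.

\subsection{A deterministic obstruction}

Theorem \ref{thm-low} comes from a fact about approximation: a forest that is economical in $L^2$ can be forced to be poor in $L^\infty$.

\begin{thm}\label{thm-det}
Let $d\ge2$, $m\ge1$, $\al\in(0,1]^d$, $R>0$, $c_0>0$ and $\La=(\log n)^{c_0}$. There is $c>0$ such that for all large $n$ one can find $f_0\in\cH(\al,R)$ with $\|f_0-1\|_\infty=o(1)$, a number $B\in[1,n]$ and a probability measure $P^*$ on the cube with the following properties.
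\begin{enumerate}
\item[(i)] Some forest $f^*$ of $m$ dyadic trees, with leaf values in $[-2,2]$, satisfies
\[ \size(f^*)\le B\quad\text{and}\quad n\int(f^*-f_0)^2\le B. \]
\item[(ii)] Let $f$ be any forest of $m$ trees, with arbitrary cut points, such that
\begin{equation}\label{budget}
\size(f)\le\La B\quad\text{and}\quad n\int(f-f_0)^2\wedge1\le\La B .
\end{equation}
Then $P^*\big(n^{-\be}(\log n)^{-c}\le|f-f_0|\le1/2\big)\ge1/4$.
\end{enumerate}
The same holds with $\cC(\al,R)$ and $\be'$ in place of $\cH(\al,R)$ and $\be$.
\end{thm}

The lower bounds therefore apply to every procedure, Bayesian or not, whose output minimises $n\int(f-f_0)^2+\size(f)$ over forests of $m$ trees up to a power of $\log n$. This is the kind of oracle property for which optimal dyadic trees were designed \cite{donoho}. In the example built for $\cH(\al,R)$, the number $B$ is at most a power of $\log n$. The posterior then converges at an almost parametric rate in integrated loss, while its supremum-norm error is at least $n^{-\be}$ up to logarithms.

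\begin{remark}\label{rem-fixed}
In Theorem \ref{thm-low}(a) one may use a single density $f_0$, not depending on $n$, if $n$ is restricted to a subsequence and $r_n=n^{-\be-o(1)}$. See the end of Section \ref{sec-plow}.
\end{remark}

\begin{remark}\label{rem-cyclic}
The loss is caused by the free choice of directions. Suppose that in Theorem \ref{thm-up} the coordinates must be halved in cyclic order. Then, for isotropic $\al$, the theorem holds with $\be^*$ in place of $\be$. See the end of Section \ref{sec-pup}.
\end{remark}

\subsection{Discussion}

In one dimension, the common refinement of two trees has no more leaves than the two trees together. A local feature can then be added to any fit at logarithmic cost. In several dimensions the numbers of leaves may multiply, so that elongated cells, which are efficient in $L^2$, make later refinements expensive. The positive results of \cite{cm,cra,cro} concern families of trees in which this cannot happen.

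Several questions are left open. Theorem \ref{thm-up} is proved for small splitting probabilities. For the other OPTs, and for BART, we prove only the lower bound, so their rates could be slower still. Over classical H\"older balls with $d\ge3$, the best exponent of an OPT is only located in $[\be,\be']$. Theorem \ref{thm-low} concerns the posterior distribution and its credible sets, and makes no claim about the posterior mean. Finally, the power of $\log n$ in $r_n$ grows with $m$, so the result is asymptotic for each fixed $m$. It would be interesting to know whether a number of trees growing with $n$ restores the minimax rate.

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Preliminaries and notation}\label{sec-prelim}

This subsection prepares the proof of Theorem \ref{thm-up}. Fix $f_0\in\cH(\al,R)$. Functions on a box $A\in\cD$ are extended by zero, and we write
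\[
\|g\|^2=n\int g^2,\qquad \GG(g)=\sum_{k=1}^ng(X_k)-n\int gf_0,\qquad D(g,h)=n\int_A\Big(g\log\frac gh-g+h\Big).
\]
Logarithms are taken on $A$ before extending. If $g,h$ take values in $[\rho_0,\rho_1]$, then
\begin{equation}\label{equiv}
D(g,h)\asymp\|g-h\|^2\asymp\|\log g-\log h\|^2 .
\end{equation}
For a dyadic tree $S$ on $A$, let $f_S$ be the function equal on each leaf to the mean of $f_0$ over that leaf. If $g>0$ is constant on the leaves of $S$, then
\begin{equation}\label{pyth}
D(f_0,g)=D(f_0,f_S)+D(f_S,g).
\end{equation}

\noindent\emph{Reference trees.} For $A\in\cD$ and $1\le K\le n^d$, fix a minimiser $S_{A,K}$ of $D(f_0,f_S)$ among the dyadic trees on $A$ with at most $K$ leaves. Put $\phi_{A,K}=\log f_{S_{A,K}}$. These functions do not depend on the data.

\medskip\noindent\emph{An event of high probability.} Consider the functions
\begin{equation}\label{family}
\1_A,\qquad \phi_{A,K}-\phi_{A,K'},\qquad \phi_{A_0,K_0}+\phi_{A_1,K_1}-\phi_{A,K},
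\end{equation}
where $A_0,A_1$ are the halves of $A$ in any direction. They are uniformly bounded, and their number is polynomial in $n$. Let $\cB$ be the event that
\[
|\GG(g)|\le C\big(\|g\|\sqrt{\log n}+\log n\big)\quad\text{for all $g$ in \eqref{family}.}
\]
For $C$ large, Bernstein's inequality and a union bound give $P_{f_0}(\cB^c)\le1/n$.

\medskip\noindent\emph{Good trees.} For a dyadic tree $S$ on $A$, put
\[ \crit(S)=D(f_0,f_S)-\GG(\log f_S)+\la|S| . \]
A dyadic tree $T$ on the cube is \emph{good} if, for each of its nodes $A$ and each dyadic tree $S$ on $A$,
\begin{equation}\label{good}
\crit(T_A)\le\crit(S)+C_1(|T_A|+|S|)\log^2n .
\end{equation}
By Lemma \ref{lem-good}, for a suitable constant $C_1$ the posterior probability of the good trees tends to one, uniformly on $\cB$.

\subsection{Proof of Theorem \ref{thm-up}}\label{sec-pup}

We work on $\cB$, with a good tree $T$.

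\medskip\noindent\emph{Step 1: every cut is supported by signal in its own direction.} Suppose that the node $A$ is halved in direction $i$, and that its $i$-th side $I$ has length $h$. We claim that
\begin{equation}\label{cut}
n|A|h^{2\al_i}\gtrsim\la .
\end{equation}
Let $\bar f$ be obtained on $A$ by averaging $f_0$ over $x_i\in I$, and let $p=\|(f_0-\bar f)\1_A\|$. Since $p^2\le R^2n|A|h^{2\al_i}$, it is enough to show that $p^2\gtrsim\la$. We may assume $p^2\le\la$.

Write $K=|T_A|$ and $g=f_{T_A}$. For $s\in I$, let $g_s(x)$ be the value of $g$ at the point obtained from $x$ by setting $x_i=s$. The function $g_s$ is constant on the leaves of a dyadic tree on $A$ with $K_s$ leaves, where $K_s\le K$ counts the leaves of $T_A$ whose $i$-th side contains $s$. All these sides have length at most $h/2$, so the average of $K_s$ over $s\in I$ is at most $K/2$. By Fubini's theorem, the average of $D(f_0,g_s)-D(f_0,g)$ is
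\[
\delta=n\int_A(f_0-\bar f)\log g .
\]
Let $\Delta=\min_s\|g-g_s\|$. As $f_0-\bar f$ is orthogonal to each $\log g_s$, we have $|\delta|\lesssim p\Delta$. Some $s$ satisfies $D(f_0,g_s)-D(f_0,g)\le\delta$, and for it Lemma \ref{lem-stab}(b) gives $\Delta^2\lesssim\la K^2+p\Delta$. Hence
\begin{equation}\label{delta}
\Delta\lesssim K\sqrt\la,\qquad |\delta|\lesssim pK\sqrt\la\le K\la .
\end{equation}

Averaging again, we find $s$ with $D(f_0,g_s)+\la K_s\le D(f_0,g)+\delta+\la K/2$. By \eqref{pyth}, the reference tree $S=S_{A,K_s}$ does at least as well:
\begin{equation}\label{better}
D(f_0,f_S)+\la|S|\le D(f_0,g)+\delta+\la K/2 .
\end{equation}
Lemma \ref{lem-stab}(b) now shows that $f_S$ and $f_{S_{A,K}}$ are both within $CK\sqrt\la$ of $g$. So $\|\phi_{A,K}-\phi_{A,K_s}\|\lesssim K\sqrt\la$. The definition of $\cB$ and Lemma \ref{lem-chain} then give
\[
|\GG(\log g-\log f_S)|\le|\GG(\log g-\phi_{A,K})|+|\GG(\phi_{A,K}-\phi_{A,K_s})|\lesssim K\sqrt\la\,(\log n)^{3/2}.
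\]
Inserting this and \eqref{better} into \eqref{good}, we obtain
\[
\la K/2\le\delta+CK\sqrt\la\,(\log n)^{3/2}+CK\log^2n .
\]
The last two terms are $o(\la K)$ because $b>3$. Thus $\la K/4\le\delta\lesssim pK\sqrt\la$ by \eqref{delta}, which proves \eqref{cut}.

\medskip\noindent\emph{Step 2: the shape of a leaf.} Let $\veps=(\la/n)^\be$, and let $r_i$ be the largest dyadic length not exceeding $\veps^{1/\al_i}=\veps^{2\si_i}$. As $\be\le\al_i/(2\al_i+1)$, we have $r_i\ge2^{-L}$. Let $x$ belong to a leaf $V$ with side lengths $h_1,\dots,h_d$, and let $\mathcal I=\{i:h_i<r_i\}$.

List $\mathcal I$ as $i_1,\dots,i_k$, in the order in which these directions are cut for the last time on the path from the root to $V$. Put $v_0=n/\la$ and $v_j=v_{j-1}h_{i_j}$. The node at which direction $i_j$ is last cut has volume at most $2h_{i_1}\cdots h_{i_j}$. By \eqref{cut}, $v_{j-1}h_{i_j}^{1+2\al_{i_j}}\gtrsim1$, that is,
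\[ v_j\gtrsim v_{j-1}^{1/(1+\si_{i_j})}. \]
Since $v_0=\veps^{-2\prod_i(1+\si_i)}$, iteration gives
\[
v_k\gtrsim\veps^{-2\prod_{i\notin\mathcal I}(1+\si_i)}\ge\veps^{-2-2\sum_{i\notin\mathcal I}\si_i}.
\]
Let $V'\subset V$ be the dyadic box that contains $x$ and has side lengths $h_i\wedge r_i$. Then
\begin{equation}\label{volume}
n|V|\ge n|V'|=\la v_k\prod_{i\notin\mathcal I}r_i\gtrsim\la\veps^{-2}.
\end{equation}

\noindent\emph{Step 3: conclusion.} The box $V'$ is a leaf of a dyadic tree $S$ on $V$ with at most $dL+1$ leaves. Lemma \ref{lem-stab}(a), applied at the node $V$, gives
\[ n|V'|\,(f_S(x)-f_T(x))^2\lesssim\la\log n . \]
Also $|f_S(x)-f_0(x)|\le dR\veps$. With \eqref{volume}, this yields $\|f_T-f_0\|_\infty\lesssim\veps\sqrt{\log n}$. Finally, \eqref{volume} and Lemma \ref{lem-beta} show that, given $T$, we have $\|f-f_T\|_\infty\lesssim\veps$ with posterior probability at least $1-1/n$. All bounds are uniform in $f_0$. \qed

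\medskip\noindent\emph{Proof of Remark \ref{rem-cyclic}.} Lemmas \ref{lem-good}, \ref{lem-stab}(a) and \ref{lem-beta} hold, with the same proofs, within the family of cyclic trees. Let $A$ be a deepest internal node of a good tree, and let $S$ be the trivial tree on $A$. Then \eqref{good}, \eqref{pyth} and the definition of $\cB$ give $\la\lesssim\|f_{T_A}-f_S\|^2\lesssim n|A|^{1+2\al/d}$. So all leaves have volume at least of order $(\la/n)^{d/(2\al+d)}$. Step 3 applies with a cyclic box $V'$ whose volume is of this order.

\subsection{Proof of Theorem \ref{thm-low}}\label{sec-plow}

Apply Theorem \ref{thm-det} with $c_0=b+4$, and with $m=1$ in the case of the OPT. Let $f_{0,n}$ be the function it provides. By (i) and Lemma \ref{lem-pars}, with expected posterior probability tending to one there is a forest $f'$ that satisfies \eqref{budget} and equals $f$ wherever $|f'-f_{0,n}|\le1$. By (ii), it follows that $P^*(|f-f_{0,n}|\ge r_n)\ge1/4$. This proves the supremum-norm statement. The pointwise statement follows by Fubini's theorem with respect to $P^*$. \qed

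\medskip\noindent\emph{Proof of Remark \ref{rem-fixed}.} Let $1+u^{(k)}$ be the function of Theorem \ref{thm-det} for sample size $n_k$, radius $2^{-k}R$ and $c_0=b+5$. The construction below makes it a dyadic step function. Put $f_0=1+\sum_ku^{(k)}$, and let $n_k$ increase fast enough for the following to hold. The sum of the norms $\|u^{(k)}\|_\infty$ is as small as Lemma \ref{lem-pars} and the class require. The function $v_k=\sum_{j<k}u^{(j)}$ is constant on the leaves of a dyadic tree with $o(\sqrt{\log n_k})$ leaves. The terms with $j>k$ add up to at most $1/n_k$. The logarithmic factor in (ii) is $n_k^{-o(1)}$.

Adding $\pm v_k$ to the first tree of a forest multiplies its size by $o(\sqrt{\log n_k})$. So at $n=n_k$ we can apply Lemma \ref{lem-pars} with $f^*+v_k$, and then (ii) to $f'-v_k$.

\subsection{A confinement result}

We now describe oscillating functions that force all the trees of a forest to cut the coordinates in a prescribed order.

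\medskip\noindent\emph{Layouts.} All parameters of a layout are integer powers of two. For $j\le d$, the $j$-th axis is divided into $M_j$ equal \emph{blocks}. The initial part of each block, of relative length $\mu_j<1$, is its \emph{cluster}. For $j<d$, each cluster is divided into $J_j$ equal \emph{zones}, so the axis carries $Z_j=M_jJ_j$ zones. Each zone consists of a left \emph{wall}, a \emph{gap} and a right \emph{wall}. A wall occupies a fraction $1/U$ of its zone, where $U\ge4$. For $j<d$ put
\[
W_j=\{x:\ x_i\text{ is in a gap for all }i<j,\ \ x_j\text{ is in a wall}\},\qquad\text{so that}\quad|W_j|\asymp\mu_1\cdots\mu_j/U .
\]

\noindent\emph{Patterns.} For $j<d$, the layout also specifies integers $K_j,Q_j$, a set $\cK_j\subset\{j+2,\dots,d\}$ and integer frequencies $\nu_{ji}$, $i\in\cK_j$. If $x_j$ lies in a wall, at relative position $\xi\in[0,1)$, let
\begin{equation}\label{pattern}
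\Phi_j(x)=\sum_{s=1}^m\sin(2\pi K_jQ_j^{m-s}\xi)\,\sin(2\pi Q_j^sx_{j+1})\prod_{i\in\cK_j}\sin(2\pi\nu_{ji}x_i).
\end{equation}
Elsewhere, $\Phi_j=0$. The period cells of the $m$ terms have equal volumes but very different shapes, so each term will need a tree of its own. Put
\[
N_j=Z_1\cdots Z_j\,K_jQ_j^m\prod_{i\in\cK_j}\nu_{ji}.
\]

\begin{prop}\label{prop-conf}
There is $\eta=\eta(m,d)\in(0,1/5)$ with the following property. Let $f$ be a forest of $m$ trees. Suppose that for every $j<d$,
\[
K_j,Q_j\ge1/\eta,\qquad M_{j+1}\ge Q_j^{m+1},\qquad\size(f)\le\eta N_jQ_j,
\]
and that for some $t_j>0$ the inequality $|f-1-t_j\Phi_j|\le\eta t_j$ holds on a fraction at least $1-\eta$ of $W_j$. Then, for a fraction at least $3/4$ of the points $x\in W_{d-1}$, the function $f$ remains constant when $x_d$ ranges over its block.
\end{prop}

\begin{proof}
Independently for each $j$, draw $y_j$ uniformly in $[0,1)$. For $j<d$, choose a zone uniformly in the block of $y_j$. Draw $z_j$ uniformly in its gap, and $\omega_j^-,\omega_j^+$ uniformly in its left and right walls. Define
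\[
p_j=(z_1,\dots,z_j,y_{j+1},\dots,y_d),\qquad p_j^\pm=(z_1,\dots,z_{j-1},\omega_j^\pm,y_{j+1},\dots,y_d).
\]
The coordinates of $p_j^\pm$ are independent, and the equal mixture of the laws of $p_j^-$ and $p_j^+$ is uniform on $W_j$. Consider two families of events.
\begin{itemize}
\item $\cE_j$, for $0\le j<d$: every tree has a node that contains $p_j$, whose first $j$ sides each lie within a zone, and whose side $j+1$ contains the block of $y_{j+1}$.
\item $\cG_j^\pm$, for $1\le j<d$: in every tree, the leaf of $p_j^\pm$ has its side $j$ within a wall, and its side $j+1$ contains the block of $y_{j+1}$.
\end{itemize}
The event $\cE_0$ always holds, as the roots show. We shall prove that
\begin{equation}\label{induction}
\cE_{j-1}\cap\cG_j^-\cap\cG_j^+\subset\cE_j,\qquad P(\cE_{j-1}\setminus\cG_j^\pm)\le\frac1{8d}.
\end{equation}
It follows that $P(\cG_{d-1}^-\cap\cG_{d-1}^+)\ge3/4$, which implies the proposition.

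\medskip\noindent\emph{The inclusion.} Fix a tree. The node given by $\cE_{j-1}$ contains $p_j^-,p_j,p_j^+$, because its side $j$ contains the whole block of $y_j$. Descend from it towards $p_j$, and stop at the first node $A$ that contains neither $p_j^-$ nor $p_j^+$. Such a node exists, since the leaves of $p_j^\pm$ do not contain $p_j$. The $j$-th side of $A$ lies between $\omega_j^-$ and $\omega_j^+$, hence within a zone, and so do its earlier sides.

The parent of $A$ contains the leaf of $p_j^-$ or that of $p_j^+$. So its side $j+1$ contains the block of $y_{j+1}$. Its cut separates two points that differ only in coordinate $j$, and is therefore in direction $j$. Hence $A$ has the same side $j+1$ as its parent, as required.

\medskip\noindent\emph{Each term needs a tree.} Fix $j$ and a sign, and write $p=p_j^\pm$ and $Q=Q_j$. Call the directions in $\{j,j+1\}\cup\cK_j$ \emph{active}. Say that a tree is \emph{$s$-fine} at $x\in W_j$ if, in every active direction $i$, the coordinate $x_i$ is within one period of the $s$-th term of \eqref{pattern} from an endpoint of the $i$-th side of the leaf of $x$.

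Freeze the inactive coordinates, and divide the corresponding section of $W_j$ into period cells of the $s$-th term. Call a function on a cell \emph{degenerate} if it is a sum of functions each of which is independent of some active coordinate. In a term of index $s'\ne s$, one of the first two factors varies by at most $2\pi/Q$ over the cell. So $\Phi_j$ equals its $s$-th term plus a degenerate function, up to an error $2\pi m/Q\le2\pi m\eta$.

If a tree is not $s$-fine at $x$, the leaf of $x$ crosses the whole cell in some active direction. The indicator of that leaf is then degenerate on the cell. Consequently $f$ coincides with a degenerate function on the set $\Omega$ of points of the cell at which no tree is $s$-fine.

Let $\delta=1/(16md)$, and let $c_\delta$ be given by Lemma \ref{lem-box}. If $\Omega$ fills a fraction at least $\delta$ of the cell, that lemma gives
\[ |f-1-t_j\Phi_j|>(c_\delta-2\pi m\eta)t_j\ge\eta t_j \]
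on a fraction at least $c_\delta$ of the cell, provided $\eta$ is small. By hypothesis, such cells fill a fraction at most $\eta/c_\delta$ of $W_j$. Therefore
\begin{equation}\label{fine}
P(\text{for some $s$, no tree is $s$-fine at }p)\le m(\delta+2\eta/c_\delta).
\end{equation}

\noindent\emph{No tree can do more than that.} Call a leaf \emph{narrow} if each of its first $j-1$ sides lies within a zone. On $\cE_{j-1}$ all the leaves containing $p$ are narrow. Fix a narrow leaf and $s<s'$. The probability that it contains $p$, and that its tree is both $s$-fine and $s'$-fine at $p$, is at most
\[
\frac{1}{Z_1\cdots Z_{j-1}}\cdot\frac{2}{Z_jK_jQ^{m-s}}\cdot\frac{2}{Q^{s'}}\prod_{i\in\cK_j}\frac2{\nu_{ji}}\le\frac{2^d}{N_jQ}.
\]
Next suppose that the leaf contains $p$, that its tree is $s$-fine at $p$, and that its side $j+1$ does not contain the block of $y_{j+1}$. Then $y_{j+1}$ is within $1/M_{j+1}\le Q^{-m-1}$ of an endpoint of that side, so the same bound holds, with $s'=m+1$. Summing over $s,s'$ and at most $\eta N_jQ$ leaves, all these events have total probability at most $C\eta$.

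Finally, fix the wall of $\omega_j^\pm$ and the other coordinates of $p$. In each tree, at most two leaves meet the resulting segment without having their $j$-th side within the wall. So with probability at least $1-4m/K_j\ge1-4m\eta$, every tree that is $s$-fine at $p$ for some $s$ has the $j$-th side of its leaf within the wall.

Outside all these exceptional events and on $\cE_{j-1}$, each of the $m$ indices $s$ has an $s$-fine tree at $p$, and no tree serves two indices. As there are only $m$ trees, each tree is $s$-fine at $p$ for some $s$, and $\cG_j^\pm$ holds. By \eqref{fine}, the exceptional probability is at most $1/(16d)+C\eta$, with $C=C(m,d)$. This gives \eqref{induction} for small $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-det}}

Call a quantity \emph{polylogarithmic} if it is at most a fixed power of $\log n$. Let $\lceil x\rceil_2$ be the smallest integer power of two not less than $x$. Take $\eta$ from Proposition \ref{prop-conf}, and $U=\lceil\La L^{d+1}\rceil_2$.

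For each of the two classes we shall choose a layout and a number $N\ge1$ such that the $\mu_j$ tend to zero polynomially in $n$ and, for $j<d$,
\begin{equation}\label{param}
K_j,Q_j\ge U,\qquad M_{j+1}=Q_j^{m+1},\qquad N_jQ_j=UN .
\end{equation}
We then set $B=C_2L^dN$ for a large constant $C_2$, and
\begin{equation}\label{ampl}
t_j^2=\frac{U^2N}{n\mu_1\cdots\mu_j}\quad(j<d),\qquad t_d^2=\frac{N}{n\mu_1\cdots\mu_d}.
\end{equation}
In both cases $t_d$ tends to zero polynomially, and $t_j=o(t_d)$ for $j<d$. The function will be $f_0=1+u_1+\dots+u_d$, where $\int u_j=0$ and $|u_j|\le mt_j$. It will have the following properties.
\begin{enumerate}
\item[(A)] For $j<d$, $u_j$ vanishes unless $x_j$ is in a wall. The function $u_d$ vanishes unless $x_d$ is in a cluster.
\item[(B)] For $j<d$, $|u_j-t_j\Phi_j|\le\eta t_j/2$ on a fraction at least $1-\eta/4$ of $W_j$.
\item[(C)] Let $x^+$ and $x^-$ be obtained from $x$ by moving $x_d$ to the relative positions $1/4$ and $3/4$ in the cluster of its block. Then $u_d(x^\pm)=\pm t_d$ for a fraction at least $1-\eta/4$ of the points $x\in W_{d-1}$.
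\end{enumerate}

\noindent\emph{Step 1: proof of (ii) from these properties.} Let $f$ satisfy \eqref{budget}. Then $\size(f)\le\La B=o(UN)=o(N_jQ_j)$. Since $nt_j^2|W_j|\asymp UN$, Markov's inequality shows that $|f-f_0|\le\eta t_j/2$ on a fraction $1-o(1)$ of $W_j$. By (A), $f_0=1+u_j$ on a fraction at least $1-\sum_{i>j}\mu_i=1-o(1)$ of $W_j$. With (B) and \eqref{param}, all the hypotheses of Proposition \ref{prop-conf} hold.

So a fraction at least $3/4-\eta-\eta/4\ge1/2$ of the points $x\in W_{d-1}$ satisfy
\[
f(x^\pm)=f(x)=1+O(t_{d-1}),\qquad f_0(x^\pm)=1\pm t_d+O(t_{d-1}).
\]
Let $P^*$ be the law of $x^+$ when $x$ is uniform on $W_{d-1}$. Then $t_d/2\le|f-f_0|\le1/2$ with $P^*$-probability at least $1/2$. This gives (ii) once $t_d$ has been bounded from below.

\medskip\noindent\emph{Step 2: the top of the approximating trees.} In both cases the $m$ trees of $f^*$ begin in the same way. Each gap is a union of at most $2L$ dyadic intervals. The \emph{remainder} of a block, outside its cluster, is a union of at most $L$ of them. At stage $1$, cut the first axis into walls, pieces of gaps and pieces of remainders. Over each piece of a gap, stage $2$ does the same with the second axis, and so on up to stage $d-1$.

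At most $(2L)^{j-1}Z_1\cdots Z_{j-1}$ boxes enter stage $j$. The boxes over the walls of stage $j$ partition $W_j$. It remains to define $f_0$ in each case and to complete the trees.

\medskip\noindent\emph{Step 3: the ball $\cH(\al,R)$.} Let $q=\lceil8\pi m/\eta\rceil_2$. Take $\cK_j=\emptyset$, $M_1=1$ and $F_{d+1}=1$. For $j=d-1,\dots,1$, define in this order
\begin{gather*}
Q_j=UF_{j+2},\qquad M_{j+1}=Q_j^{m+1},\qquad F_{j+1}=\lceil I_{j+1}F_{j+2}\rceil_2,\qquad J_j=F_{j+1},\\
K_j=\frac{UQ_{d-1}^m\,Z_{j+1}\cdots Z_{d-1}}{Q_j^mF_{j+2}},
\end{gather*}
where $I_d=M_d(L+2)$ and $I_i=M_iL+Z_i(2L+2qK_iQ_i^m)$ for $i<d$. All these numbers are polylogarithmic. We have $K_{d-1}=U$. For $j<d-1$ we have $K_j\ge U$, because $Z_{j+1}=Q_j^{m+1}F_{j+2}$. With $N=N_{d-1}$, the choice of $K_j$ gives $N_jF_{j+2}=N$, so \eqref{param} holds.

Let $\Theta$ be a large power of $\log n$. Put $n_0=n$ and
\[
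\mu_j=\big\lceil\Theta\,n_{j-1}^{-1/(2\al_j+1)}\big\rceil_2,\qquad n_j=n_{j-1}\mu_j .
\]
Then $n_{j-1}^{1/(1+\si_j)}\le n_j\le2\Theta\,n_{j-1}^{1/(1+\si_j)}$. By induction, $n_j\ge n^{2\be}$ and $n_d\le(2\Theta)^dn^{2\be}$. So $\mu_j$ and $t_j$ tend to zero polynomially, $\mu_j\ge n^{-1/(2\al_j+1)}$, and
\[ t_d\ge(2\Theta)^{-d/2}\,n^{-\be}. \]

For $j<d$, let $u_j$ be $t_j\Phi_j$ with $\sin(2\pi\,\cdot)$ replaced by its average over each interval $[k/q,(k+1)/q)$. Let $u_d$ equal $t_d$ when $x_d$ is in the first half of a cluster, $-t_d$ when it is in the second half, and $0$ otherwise. Properties (A)--(C) hold.

The function $u_j$ depends only on $x_j$ and, if $j<d$, on the block of $x_{j+1}$. In $x_j$ it is constant on dyadic intervals of a length $\ell_j$ such that $\mu_j/\ell_j$ is polylogarithmic and does not depend on $\Theta$. In particular $\ell_j\ge2^{-L}$. Since $n_{j-1}\mu_j^{1+2\al_j}\ge\Theta$, we have $t_j^2\le U^2N\mu_j^{2\al_j}/\Theta$. Choose $\Theta$ so that $t_j=o(\ell_j^{\al_j})$ for all $j$. As also $t_j=o(1/M_{j+1})$, we get $f_0\in\cH(\al,R)$.

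The $i$-th axis can be partitioned into at most $I_i$ dyadic intervals, each within a block, on which $u_i$ is constant in $x_i$. Hence $u_i+\dots+u_d$ is constant on the cells of a dyadic product grid in the coordinates $i,\dots,d$ with at most $F_i$ cells. Complete the trees as follows.
\begin{itemize}
\item Over a piece of a remainder at stage $j$, the first tree represents $f_0=1+u_{j+1}+\dots+u_d$ exactly, with at most $F_{j+1}=J_j$ leaves.
\item Over a wall at stage $j$, the $s$-th tree represents the $s$-th term of $u_j$, and the first tree also represents $1+u_{j+2}+\dots+u_d$. Each tree needs at most $q^2K_jQ_j^mF_{j+2}$ leaves. The function $u_{j+1}$ is omitted.
\item Over the gaps of stage $d-1$, the first tree equals $1$, and $u_d$ is omitted.
\end{itemize}
Leaf values not specified are zero. By Step 2 and $N_jF_{j+2}=N$, the size is $O(L^dN)$. For $j+1<d$, omitting $u_{j+1}$ on $W_j$ contributes at most $Cn\mu_1\cdots\mu_{j+1}t_{j+1}^2/U^2=CN$ to $n\int(f^*-f_0)^2$. The function $u_d$ is omitted only where $x_1,\dots,x_{d-1}$ are all in clusters, which contributes at most $N$. This proves (i).

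\medskip\noindent\emph{Step 4: the ball $\cC(\al,R)$.} Let $\tau=n^{-2\be'}$, so that $n=\tau^{-1-e_1-e_2}$. For $l<i$ let $\kappa_{li}=\lceil\tau^{-\si_l\si_i}\rceil_2$. With $\Theta$ again a large power of $\log n$, take
\begin{gather*}
K_j=U,\qquad Q_j=Q=U^{d+1},\qquad M_j=Q^{m+1},\qquad\mu_j=\lceil\Theta\tau^{\si_j}\rceil_2,\\
Z_j=\prod_{i>j}\kappa_{ji},\qquad\cK_j=\{j+2,\dots,d\},\qquad\nu_{ji}=\prod_{j<l<i}\kappa_{li}.
\end{gather*}
For $j<d$, the number $J_j=Z_j/M_j$ grows polynomially in $n$. The number $N_j=UQ^m\prod_{l<i}\kappa_{li}$ does not depend on $j$, and \eqref{param} holds with $N=U^dN_j$. The ratio $N/\tau^{-e_2}$ is at least one and is polylogarithmic. Thus $B\le n$, and \eqref{ampl} gives
\begin{equation}\label{tsmooth}
t_d\ge(2\Theta)^{-d/2}\,n^{-\be'},\qquad t_j^2\le\frac{(\log n)^C}{\Theta}\,\tau_j,\quad\text{where }\tau_j=\tau^{1+\sum_{l>j}\si_l},
\end{equation}
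with $C$ not depending on $\Theta$.

For $i<d$, let $\chi_i$ be a function on the $i$-th axis with values in $[0,1]$ that vanishes outside the clusters. We take it equal to $1$ on a fraction at least $1-\eta/(4d)$ of the zones, with Lipschitz constant $O(M_i/\mu_i)$. Let $\Phi_d(x)=\sin(2\pi\xi)$ if $x_d$ is at relative position $\xi$ in a cluster, and $\Phi_d(x)=0$ otherwise. Put
\[
u_j(x)=t_j\,\chi_1(x_1)\cdots\chi_{j-1}(x_{j-1})\,\Phi_j(x),\qquad 1\le j\le d .
\]
These functions are continuous, and (A)--(C) hold.

In direction $i$, the function $u_j$ has Lipschitz constant $O(t_j/\ell_{ji})$, where
\[
\ell_{ji}=\frac{\mu_i}{M_i}\ \ (i<j\text{ or }i=j=d),\qquad\ell_{jj}=\frac{\mu_j}{Z_jU^2Q^m}\ \ (j<d),
\]
\[
\ell_{j,j+1}=Q^{-m},\qquad\ell_{ji}=1/\nu_{ji}\ \ (i\ge j+2).
\]
Its $\al_i$-H\"older constant in that direction is therefore $O(t_j\ell_{ji}^{-\al_i})$. In each case $\ell_{ji}\ge\tau_j^{\si_i}(\log n)^{-C}$, with $C$ not depending on $\Theta$. Since $2\al_i\si_i=1$, the bound \eqref{tsmooth} makes all these H\"older constants $o(1)$ for a suitable $\Theta$. So $f_0\in\cC(\al,R)$.

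To complete the trees, let the $s$-th tree divide each period of the $s$-th term of $\Phi_j$ into $U$ equal parts, in every active direction, over each wall of stage $j$. The resulting sides exceed $\tau^{e_1+e_2}(\log n)^{-C}$, hence $2^{-L}$. On each new leaf, use the mean of the $s$-th term of $u_j$. Use the value $0$ on all other leaves, and add $1$ to the first tree. The size is $O(L^dU^dN_j)=O(L^dN)$.

For $j<d$, this approximates $u_j$ within $O(t_j/U)$ on $W_j$, because $\chi_i$ varies by $O(1/J_i)=O(1/U)$ over a gap. At a point of the support of $u_j$ outside $W_j$, the coordinates $x_1,\dots,x_j$ are in clusters and at least two of them are in walls. These points form a set of volume $O(\mu_1\cdots\mu_j/U^2)$. By \eqref{ampl}, both errors have squared $L^2$-norm $O(N/n)$. So does $u_d$, which is omitted entirely. This proves (i), and completes the proof of Theorem \ref{thm-det}. \qed

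\section{Appendix}\label{sec-app}

Lemmas \ref{lem-good}--\ref{lem-beta} use the setting of Theorem \ref{thm-up} and the notation of Section \ref{sec-prelim}. They hold on the event $\cB$.

\subsection{Posterior weights of trees}

\begin{lem}\label{lem-good}
If $C_1$ is large enough, then $\Pi[T\text{ is not good}\given X]\le1/n$.
\end{lem}

\begin{proof}
Let $S$ be a dyadic tree on $A$. Below, $c_A$ denotes a quantity that does not depend on $S$. By Stirling's formula, the logarithm of a factor in the product \eqref{weight}, with counts $N=N_0+N_1$, is
\[ N\log2+N_0\log N_0+N_1\log N_1-N\log N+O(\log n). \]
These terms telescope along the tree. Including the prior probability, we get
\[
\log w_A(S)=c_A+\sum_{V}N_X(V)\log\frac{N_X(V)}{n|V|}-\la|S|+O(|S|\log n),
\]
where $V$ runs over the leaves. With $m_V=n\int_Vf_0$, the sum equals
\[
c_A+\GG(\log f_S)-D(f_0,f_S)+\sum_V\Big[N_X(V)\log\frac{N_X(V)}{m_V}-N_X(V)+m_V\Big].
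\]
Each bracket is nonnegative. If $m_V\ge\log n$, it is at most $(N_X(V)-m_V)^2/m_V\lesssim\log n$. If $m_V<\log n$, then $N_X(V)\lesssim\log n$ and $m_V\ge\rho_0n^{1-d}$, so it is $O(\log^2n)$. Therefore
\[
\log w_A(S)=c_A-\crit(S)+O(|S|\log^2n).
\]
For $C_1$ large, a failure of \eqref{good} at $A$ thus implies $w_A(T_A)\le e^{-|T_A|\log^2n}\max_Sw_A(S)$. Given that $A$ is a node, this has posterior probability at most $\sum_{K\ge1}(4d)^Ke^{-K\log^2n}$. A union bound over $A\in\cD$ concludes the proof.
\end{proof}

\subsection{Stability of good trees}

\begin{lem}\label{lem-stab}
Let $A$ be a node of a good tree $T$. Write $g=f_{T_A}$ and $K=|T_A|$.
\begin{enumerate}
\item[(a)] If the dyadic tree $S$ on $A$ refines $T_A$, then $\|f_S-g\|^2\lesssim\la|S|$.
\item[(b)] Let $h:A\to[\rho_0,\rho_1]$ be constant on the leaves of a dyadic tree with at most $K$ leaves. Then
\[ \|h-g\|^2\lesssim\la K^2+\big(D(f_0,h)-D(f_0,g)\big)_+ . \]
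In particular, $\|\phi_{A,K}-\log g\|\lesssim K\sqrt\la$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{pyth} and \eqref{good}, $D(f_S,g)\le\GG(\log g-\log f_S)+C\la|S|$. The function $\log g-\log f_S$ is bounded and constant on the leaves of $S$. The bounds on $\GG(\1_V)$ and the Cauchy--Schwarz inequality give
\[
|\GG(\log g-\log f_S)|\lesssim\|f_S-g\|\sqrt{|S|\log n}+|S|\log n .
\]
The claim follows from \eqref{equiv}.

(b) Restrict the tree of $h$ to each leaf of $T_A$. This gives a dyadic tree $S$ with at most $K^2$ leaves that refines both partitions. By \eqref{pyth},
\[ D(f_S,h)=D(f_S,g)+D(f_0,h)-D(f_0,g). \]
Now use (a), \eqref{equiv} and the triangle inequality. For $h=f_{S_{A,K}}$ the positive part vanishes.
\end{proof}

\begin{lem}\label{lem-chain}
For every node $A$ of a good tree $T$,
\[ |\GG(\log f_{T_A}-\phi_{A,|T_A|})|\lesssim|T_A|\sqrt\la\,(\log n)^{3/2}. \]
\end{lem}

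\begin{proof}
For a node $A'$ write $\psi_{A'}=\phi_{A',|T_{A'}|}$. On a leaf $A'$, this function equals $\log f_T$. Hence
\[
\log f_{T_A}-\psi_A=\sum_{A'}\big(\psi_{A_0'}+\psi_{A_1'}-\psi_{A'}\big),
\]
where $A'$ runs over the internal nodes of $T_A$. Each summand belongs to the family \eqref{family}. Its norm is $O(|T_{A'}|\sqrt\la)$, by Lemma \ref{lem-stab}(b) at $A'$, $A'_0$ and $A'_1$. On $\cB$, its contribution to $\GG$ is therefore $O(|T_{A'}|\sqrt{\la\log n})$. Finally $\sum_{A'}|T_{A'}|\le dL\,|T_A|$, because a leaf has at most $dL$ ancestors.
\end{proof}

\subsection{The posterior distribution given the tree}

\begin{lem}\label{lem-beta}
Suppose that $n|V|\ge v\ge\la$ for all leaves $V$ of $T$. Then
\[ \Pi\big[\|f-f_T\|_\infty>C\sqrt{(\log n)/v}\,\given X,T\big]\le1/n. \]
\end{lem}

\begin{proof}
At an internal node $A$, the true fraction $\int_{A_0}f_0/\int_Af_0$ is bounded away from $0$ and $1$. On $\cB$ we have $N_X(A)\asymp n|A|$, and the posterior mean of the fraction is within $C\sqrt{\log n/(n|A|)}$ of the true value. A $\bet(a',a'')$ variable is sub-Gaussian with variance proxy $1/(4(a'+a''+1))$, see \cite{ma}. By a union bound, all the fractions satisfy the same bound, with a larger $C$, with probability at least $1-1/n$. Along a branch these errors form a geometric series whose sum is $O(\sqrt{(\log n)/v})=o(1)$. Multiplying the fractions gives the result.
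\end{proof}

\subsection{Size and integrated error under the posterior}

The next lemma uses the testing method of \cite{ggv}. The control of the number of leaves is in the spirit of \cite{rvdp}.

\begin{lem}\label{lem-pars}
Let $\Pi$ be as in Theorem \ref{thm-low}, and let $\La=(\log n)^{b+4}$. There is $\delta_0>0$ such that the following holds, uniformly over all densities $f_0$ with $\|f_0-1\|_\infty\le\delta_0$ and all $B\in[1,n]$ for which Theorem \ref{thm-det}(i) is true. With expected posterior probability tending to one, there is a forest $f'$ of $m$ trees that satisfies \eqref{budget} and equals $f$ wherever $|f'-f_0|\le1$.
\end{lem}

\begin{proof}
We use two facts about independent, identically distributed observations \cite[Lemma 8.1 and Section 7]{ggv}.
\begin{itemize}
\item Suppose the prior gives mass $p$ to the laws $P$ for which the first two moments of $\log(dP_0/dP)$ under $P_0$ are at most $\epsilon^2$. Then the integrated likelihood ratio is at least $pe^{-2n\epsilon^2}$, except with probability $1/(n\epsilon^2)$.
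\item Suppose a set of laws is covered by $\mathcal N$ Hellinger balls of radius $1/n$, and let $\epsilon\ge4/n$. Then $P_0$ can be tested against the members at Hellinger distance at least $\epsilon$, with both errors at most $\mathcal Ne^{-cn\epsilon^2}$.
\end{itemize}
Put $\Gamma=B(\log n)^{b+1}$ and $K=\lceil\Gamma\log n\rceil$.

\medskip\noindent\emph{Prior mass.} In the density model, replace $f^*$ by the leafwise mean of $f_0$, which does not increase the error. By (P), the trees of $f^*$ have prior probability at least $e^{-CB(\log n)^b}$. Given these trees, all leaf values, or all fractions, are within $n^{-2}$ of those of $f^*$ with probability at least $e^{-CB\log n}$. In that case $\|f-f^*\|_\infty\le1/n$, and both moments above are $O(B/n)$. So the integrated likelihood ratio exceeds $e^{-3\Gamma}$ with probability tending to one. Consequently, sets of prior mass $o(e^{-3\Gamma})$ have vanishing expected posterior mass. So do sets that can be tested with errors $o(e^{-3\Gamma})$.

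\medskip\noindent\emph{BART.} Explore a tree breadth first. If it has more than $k$ leaves, then at least $k$ of its first $2k$ nodes are cut. By (P) and a binomial tail bound, this has prior probability at most $Ce^{-ck}$. We may therefore restrict attention to forests with at most $K$ leaves and with leaf values bounded by $n^2$. For these, $\log\mathcal N\lesssim K\log n$. The squared Hellinger distance is $2\int(1-e^{-(f-f_0)^2/8})\asymp\int(f-f_0)^2\wedge1$. Testing with $n\epsilon^2$ a large multiple of $K\log n$ proves the lemma, with $f'=f$.

\medskip\noindent\emph{The OPT.} Here the tree need not be subcritical, so we prune it. Choose $\delta$ such that $\bet(a,a)$ gives probability $1/4$ to $[1/2-\delta,1/2+\delta]$. Call a cut \emph{unbalanced} if its fraction lies outside this interval. On each branch, turn the first node with an unbalanced cut into a leaf, and mark it with the direction of that cut. Let $f'=3$ on the marked leaves and $f'=f$ elsewhere.

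In the pruned tree, each node is cut with conditional probability at most $1/4$. As above, we may assume that it has at most $K$ leaves. There are at most $C^K$ such marked trees.

Fix one of them. Coarsen each observation that falls in a marked leaf, by recording only the half of that leaf which contains it. The coarsened law under $f$ is determined by at most $2K$ probabilities, so again $\log\mathcal N\lesssim K\log n$. For small $\delta_0$, all true fractions are within $\delta/2$ of $1/2$. A marked leaf $A$ therefore contributes at least $c|A|$ to the squared Hellinger distance between the coarsened laws. An unmarked leaf $V$ contributes $\int_V(\sqrt f-\sqrt{f_0})^2$. So this squared distance is at least $c\int(f'-f_0)^2\wedge1$. Testing as before, and taking the maximum of the tests over the marked trees, proves the lemma.
\end{proof}

\subsection{An auxiliary lemma}

The last proof uses the Cauchy--Schwarz argument familiar from box norms, see e.g.\ \cite{gowers}.

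\begin{lem}\label{lem-box}
For $\delta\in(0,1)$ there is $c_\delta>0$, depending only on $\delta$ and $d$, with the following property. Let $2\le k\le d$, and let $\Omega\subset[0,1)^k$ have measure at least $\delta$. Let $G=G_1+\dots+G_k$, where $G_i$ is measurable and does not depend on $x_i$. Then
\[
\Big|\Big\{x\in\Omega:\ \Big|\prod_{i=1}^k\sin(2\pi x_i)-G(x)\Big|>c_\delta\Big\}\Big|\ge c_\delta .
\]
\end{lem}

\begin{proof}
Let $x^0,x^1$ be independent and uniform on $[0,1)^k$. Consider the $2^k$ corners $(x_1^{\epsilon_1},\dots,x_k^{\epsilon_k})$, $\epsilon\in\{0,1\}^k$. One application of the Cauchy--Schwarz inequality per coordinate shows that they all belong to $\Omega$ with probability at least $\delta^{2^k}$.

The alternating sum of $G$ over the corners is zero. That of the product of sines is, up to sign, $\prod_i(\sin2\pi x_i^1-\sin2\pi x_i^0)$, which is almost surely nonzero. Its modulus exceeds some $c'=c'(\delta,k)>0$ outside an event of probability $\delta^{2^k}/2$. So, with probability at least $\delta^{2^k}/2$, some corner belongs to $\Omega$ and has error greater than $2^{-k}c'$. Each corner is uniformly distributed, so the set of such points has measure at least $2^{-k-1}\delta^{2^k}$.
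\end{proof}

\begin{thebibliography}{99}

\bibitem{agr} J.~Arbel, G.~Gayraud and J.~Rousseau. Bayesian optimal adaptive estimation using a sieve prior. \emph{Scand. J. Stat.} 40, 2013.

\bibitem{c17} I.~Castillo. P\'olya tree posterior distributions on densities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.

\bibitem{cm} I.~Castillo and R.~Mismer. Spike and slab P\'olya tree posterior densities: adaptive inference. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.

\bibitem{cra} I.~Castillo and T.~Randrianarisoa. Optional P\'olya trees: posterior rates and uncertainty quantification. \emph{Electron. J. Stat.} 16, 2022.

\bibitem{cro} I.~Castillo and V.~Ro\v{c}kov\'a. Uncertainty quantification for Bayesian CART. \emph{Ann. Statist.} 49, 2021.

\bibitem{ckt} M.~D. Cattaneo, J.~M. Klusowski and P.~M. Tian. On the pointwise behavior of recursive partitioning and its implications for heterogeneous causal effect estimation. arXiv:2211.10805, 2022.

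\bibitem{cgm98} H.~A. Chipman, E.~I. George and R.~E. McCulloch. Bayesian CART model search. \emph{J. Amer. Statist. Assoc.} 93, 1998.

\bibitem{cgm10} H.~A. Chipman, E.~I. George and R.~E. McCulloch. BART: Bayesian additive regression trees. \emph{Ann. Appl. Stat.} 4, 2010.

\bibitem{donoho} D.~L. Donoho. CART and best-ortho-basis: a connection. \emph{Ann. Statist.} 25, 1997.

\bibitem{ggv} S.~Ghosal, J.~K. Ghosh and A.~W. van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 2000.

\bibitem{gowers} W.~T. Gowers. Hypergraph regularity and the multidimensional Szemer\'edi theorem. \emph{Ann. of Math.} 166, 2007.

\bibitem{hrs} M.~Hoffmann, J.~Rousseau and J.~Schmidt-Hieber. On adaptive posterior concentration rates. \emph{Ann. Statist.} 43, 2015.

\bibitem{jr} S.~Jeong and V.~Ro\v{c}kov\'a. The art of BART: minimax optimality over nonhomogeneous smoothness in high dimension. \emph{J. Mach. Learn. Res.} 24, 2023.

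\bibitem{lepski} O.~Lepski. Multivariate density estimation under sup-norm loss: oracle approach, adaptation and independence structure. \emph{Ann. Statist.} 41, 2013.

\bibitem{llw} L.~Liu, D.~Li and W.~H. Wong. Convergence rates of a partition based Bayesian multivariate density estimation method. \emph{Adv. Neural Inf. Process. Syst.} 30, 2017.

\bibitem{ma} O.~Marchal and J.~Arbel. On the sub-Gaussianity of the Beta and Dirichlet distributions. \emph{Electron. Commun. Probab.} 22, 2017.

\bibitem{naulet} Z.~Naulet. Adaptive Bayesian density estimation in sup-norm. \emph{Bernoulli} 28, 2022.

\bibitem{rr} V.~Ro\v{c}kov\'a and J.~Rousseau. Ideal Bayesian spatial adaptation. \emph{J. Amer. Statist. Assoc.} 119, 2024.

\bibitem{rvdp} V.~Ro\v{c}kov\'a and S.~van der Pas. Posterior concentration for Bayesian regression trees and forests. \emph{Ann. Statist.} 48, 2020.

\bibitem{tay} Y.~S. Tan, A.~Agarwal and B.~Yu. A cautionary tale on fitting decision trees to data from additive models: generalization lower bounds. \emph{Proc. AISTATS}, 2022.

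\bibitem{wm} W.~H. Wong and L.~Ma. Optional P\'olya tree and Bayesian inference. \emph{Ann. Statist.} 38, 2010.

\bibitem{yrr} W.~W. Yoo, V.~Rivoirard and J.~Rousseau. Adaptive supremum norm posterior contraction: wavelet spike-and-slab and anisotropic Besov spaces. arXiv:1708.01909, 2017.

\end{thebibliography}

\end{document}
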